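# MIMO Precoding with L-Codes

Claude

*Autonomous unpublished manuscript*

### Abstract

We study singular value decomposition (SVD) precoding for an $n_t\times n_r$ multiple-input multiple-output (MIMO) system, using a code that is fixed in advance. The X- and Y-Codes of Mohammed, Viterbo, Hong and Chockalingam code over pairs of subchannels and guarantee the diversity order $(n_r/2+1)(n_t-n_r/2+1)$. We show that no pairing scheme can exceed this value. We then introduce L-Codes, which fold an algebraic lattice constellation into a union of axis-parallel boxes. L-Codes achieve the full diversity $n_tn_r$ and the entire optimal diversity–multiplexing tradeoff. Under every fading law, they are within a constant SNR gap of the best code designed for each channel realization. As with Y-Codes, exact maximum likelihood (ML) decoding takes a number of operations that is bounded independently of the constellation size, the channel and the received vector. This bound grows faster than exponentially in $n_r$, but encoding costs $O(n_r^2)$ operations, and so does decoding on average at high SNR.

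## I. Introduction

When both ends of a MIMO link know the channel, SVD precoding turns it into parallel subchannels, and the weakest of these dominates the error rate. If constellations may be chosen afresh for each realization, bit loading removes this difficulty. The problem is harder when the code must be fixed *a priori*.

Mohammed *et al.* [1] proposed coding over pairs of subchannels. Their main theorem gives a diversity order of at least $(n_r/2+1)(n_t-n_r/2+1)$, and the ML decoding cost of their Y-Codes does not depend on the constellation size. However, the weak subchannel of a Y-Code carries only one bit per real dimension. Srinath and Rajan [2] claimed full diversity for a channel-adapted pairing scheme with decoding cost $O(M)$ for $M^2$-QAM.

Coding across all subchannels does give full diversity [3], [4], with a worst-case ML cost that is a power of $M$. The optimal diversity–multiplexing tradeoff (DMT) [5] is attained by approximately universal codes [6]. Lattice reduction and integer forcing give inexpensive receivers [7], [8], but these are not ML. Integer programming in fixed dimension [9] is exact, with a number of steps that grows with $\log M$. To our knowledge, no fixed DMT-optimal code for several subchannels was known to have an exact ML decoder whose operation count is independent of $M$.

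Our contributions are the following.

1) *L-Codes*: For any number of subchannels and any $M$, we construct a fixed full-rate code that is optimal up to a constant SNR gap on every channel realization. In Rayleigh fading it has diversity $n_tn_r$ and achieves the optimal DMT at every multiplexing gain.

2) *ML decoding*: We give an exact decoder whose worst-case operation count depends only on the number of subchannels. Its first stage has quadratic cost and usually certifies the ML decision.

3) *Limits of grouping*: We determine the best DMT of any scheme that codes within fixed groups of subchannels, and attain it with L-Codes. In particular, the bound of [1] is tight, and the full-diversity claim of [2] cannot hold for $n_r\ge4$.

Several ingredients are known. Number field lattices were introduced for fading channels in [10], and their uniform distribution in boxes goes back to Frolov [11]. Absorbing the fading into a unit is the algebraic reduction of [12]. A position-dependent basis also gives constant-time search in spherical Fibonacci point sets [13]. Our shaping region is a real-valued version of the superstable configurations of chip-firing [14], [15]. The error analysis follows the ideas of [5], [6], and DMTs for sets of subchannels were studied in [16]. The new step is to combine these so that exact ML decoding, including the constellation boundary, becomes a search of bounded size.

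Section II gives the model. Section III states the main results, and Section IV describes L-Codes. Section V discusses complexity, and Section VI concludes. Proofs are in the appendices.

*Notations*: Vector inequalities are componentwise. The all-ones vector is $\mathbf 1$, and $\mathbf 1_S$ is the indicator of $S$. A *box* is a product of intervals, and its *size* is the geometric mean of its side lengths. We write $f\doteq\gamma^t$ if $\log f/\log\gamma\to t$ as $\gamma\to\infty$. Constants implied by $O(\cdot)$ in operation counts are absolute.

## II. System model and SVD precoding

Let $n=n_r\le n_t$. The transmitter sends $\mathbf s\in\mathbb C^{n_t}$, and the receiver observes $\mathbf{Hs}$ in i.i.d. $\mathcal N_c(0,N_0)$ noise. Both know $\mathbf H$. As in [1], [2], the power constraint holds for each realization:

$$\mathbb E[\|\mathbf s\|^2\mid\mathbf H]\le P_T,\qquad \gamma\triangleq P_T/N_0 .$$

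Write $\mathbf H=\mathbf{U\Lambda V}$, where $\mathbf{VV}^\dagger=\mathbf I_n$ and $\mathbf\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\ge\dots\ge\lambda_n\ge0$. Nothing is lost by sending $\mathbf s=\mathbf V^\dagger\mathbf z$ and applying $\mathbf U^\dagger$ at the receiver. This gives

$$\mathbf y=\mathbf{\Lambda z}+\mathbf w, \tag{1}$$

where $\mathbf w$ is again i.i.d. $\mathcal N_c(0,N_0)$.

A scheme has multiplexing gain $r$ and diversity $d$ if its number of messages is $\doteq\gamma^r$ and its word error probability (WEP) is $\doteq\gamma^{-d}$. Put

$$\delta_i\triangleq(n_t-i+1)(n_r-i+1),\qquad 1\le i\le n+1 .$$

For Rayleigh fading, where $\mathbf H$ is i.i.d. $\mathcal N_c(0,1)$, the optimal DMT $d^*(r)$ is the convex polygon through the points $(j,\delta_{j+1})$, $0\le j\le n$ [5]. We set $d^*(r)=0$ for $r>n$.

An *operation* is an arithmetic operation, comparison, rounding, logarithm or exponential of real numbers. We count operations rather than bits. Even for a scalar slicer, the word length must grow with $\log M$.

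## III. Grouping good and bad subchannels

A *grouped scheme* partitions the subchannels into fixed groups and sends an independent, uniformly distributed message on each. The signal on a group may depend on its own message and on $\mathbf H$. ML decoding then separates over the groups, and the overall WEP lies between the maximum and the sum of their WEPs. The schemes of [1], [2] use groups of size two. A single group imposes no restriction.

### A. Performance Analysis

Consider one group of $g$ subchannels, with gains relabeled $\lambda_1\ge\dots\ge\lambda_g$. We exclude the trivial case $\lambda_1=0$. The group carries $g$ symbols of $M^2$-QAM, that is, $M^{2g}$ messages. Define

$$D\triangleq\max_{1\le k\le g}\left(\frac{\lambda_1\cdots\lambda_k}{M^g}\right)^{1/k},\qquad\text{so that}\qquad\prod_{i=1}^g\max\left(1,\frac{\lambda_i}{D}\right)=M^g . \tag{2}$$

Let $P^{opt}(\mathbf\Lambda,\gamma)$ be the infimum of the WEP over all codes with $M^{2g}$ codewords in $\mathbb C^g$ and average energy at most $P_T$. These codes may depend on $\mathbf\Lambda$. Let $P^L(\mathbf\Lambda,\gamma)$ be the ML error probability of the L-Code of Section IV, which does not depend on $\mathbf\Lambda$.

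**Theorem 1:** For every $g$ there are constants $c_g>0$ and $J_g$ such that the following hold for all integers $M\ge2$, all $\mathbf\Lambda$ and all $\gamma$.

1) The error probabilities satisfy
$$\tfrac1{12}\,e^{-128g\gamma D^2}\le P^{opt}(\mathbf\Lambda,\gamma)\le P^L(\mathbf\Lambda,\gamma)\le2e^{-c_g\gamma D^2}. \tag{3}$$

2) For every received vector, an ML decision for the L-Code is found in at most $J_g$ operations.

3) Encoding takes $O(g^2)$ operations. The ML decoder also stops after $O(g^2)$ operations, except with probability at most $2e^{-c_g\gamma D^2}$.

The first inequality in (3) holds for any number $M^{2g}\ge4$ of messages, whether or not $M$ is an integer.

*Proof* – See Appendix A. ∎

With $\kappa_g=128g/c_g$, (3) gives

$$P^L(\mathbf\Lambda,\kappa_g\gamma)\le24\,P^{opt}(\mathbf\Lambda,\gamma). \tag{4}$$

This can be averaged over any fading law. Taking $g=n$, a single fixed code is therefore within a constant SNR gap of every channel-adapted code, at every rate.

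For Rayleigh fading the exponent is explicit. For a group $S=\{i_1<\dots<i_g\}$, let $d_S$ be the largest convex function on $[0,g]$ lying on or below the points

$$(0,\delta_{i_1}),\ (1,\delta_{i_2}),\ \dots,\ (g-1,\delta_{i_g}),\ (g,0). \tag{5}$$

**Theorem 2:** In Rayleigh fading, if the group $S$ carries $M^{2g}\doteq\gamma^r$ messages with $0\le r\le g$, then

$$\mathbb E[P^L]\doteq\mathbb E[P^{opt}]\doteq\gamma^{-d_S(r)} .$$

In particular, the L-Code on all $n$ subchannels achieves $d^*(r)$ for every $r$. For fixed $M$, its WEP is $O(\gamma^{-n_tn_r})$.

*Proof* – See Appendix B. ∎

### B. Design of Optimal Grouping

Dividing the power equally among the groups does not change exponents. Hence the best diversity of a grouped scheme with multiplexing gains $r_S$ is $\min_Sd_S(r_S)$, and L-Codes attain it.

**Theorem 3:** Assume Rayleigh fading. In 1) and 2), let $n=mg$, and let each of $m$ groups of size $g$ have multiplexing gain $r/m$.

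1) L-Codes on the groups $\{k,k+m,\dots,k+(g-1)m\}$, $1\le k\le m$, have diversity at least $d^*(r+m-1)$.

2) At $r=0,m,\dots,(g-1)m$, no such grouped scheme has diversity above $d^*(r+m-1)$.

3) With two or more groups of any sizes and rates, the diversity is strictly below $d^*(r)$ for $n-1<r<n$.

*Proof* – See Appendix B. ∎

*Remark 1:* For $g=2$ and fixed constellations, part 2) gives $\delta_{n/2}$, which is the lower bound of [1]. That bound is therefore exact, and adapting the codebooks or the powers cannot improve it. The precoder of [2] also pairs the subchannels under a per-realization power constraint. In a $4\times4$ system its diversity is thus at most $9$, rather than the claimed $16$. The reason is that the middle pair fails with probability bounded away from zero whenever $\gamma\lambda_{n/2}^2\le1$. ∎

## IV. L-Codes

### A. Motivation

The ML metric for (1) is a sum of convex functions of single coordinates. When such a metric is minimized over a box, its near-minimizers again form approximately a box. The shape of this box depends on the channel and on the received vector. A number field lattice, however, has about the same number of points in all boxes of a given size.

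We therefore want a codebook consisting of all lattice points in a few boxes. Rotated QAM is not of this form, because its boundary is oblique. We fold it into such a form without changing the number of codewords.

### B. Encoding

**Lemma 1:** For every $g$ there are a real invertible $g\times g$ matrix $\mathbf G$ and constants $\beta,\mu\ge1$ such that, with $\mathcal L=\mathbf G\mathbb Z^g$:

(a) $G_{ij}\le0$ for $i\ne j$, and $G_{ii}\ge\max\big(1,\,2\sum_{j\ne i}|G_{ij}|\big)$.

(b) $\prod_i|v_i|\ge1$ for every nonzero $\mathbf v\in\mathcal L$.

(c) The interior of every box of size at least $\beta$ contains a point of $\mathcal L$.

(d) The points of $\mathcal L$ in a box of size $T>0$ can be listed in $O(g^2\lfloor1+\mu T\rfloor^g)$ operations, by testing at most $\lfloor1+\mu T\rfloor^g$ points.

*Proof* – See Appendix C. ∎

For each permutation $\pi$ of $\{1,\dots,g\}$, let

$$B_\pi=\Big\{\mathbf x:\ 0\le x_{\pi(s)}<\sum_{t\ge s}G_{\pi(s)\pi(t)}\ \text{ for all } s\Big\},\qquad W=\bigcup_\pi B_\pi .$$

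The real codebook is

$$\mathcal C=\mathcal L\cap MW .$$

A vector $\mathbf u\in\{0,\dots,M-1\}^g$ of PAM symbols is encoded as follows.

> Set $\mathbf x=\mathbf{Gu}$. While some coordinate $x_i$ is negative, add $M$ times the $i$-th column of $\mathbf G$ to $\mathbf x$.

**Lemma 2:** Every coset of $\mathcal L$ in $\mathbb R^g$ meets $W$ in exactly one point, and membership in $W$ can be tested in $O(g^2)$ operations. The encoder stops after at most $g$ additions. It is a bijection onto $\mathcal C$, with inverse $\mathbf x\mapsto\mathbf G^{-1}\mathbf x\bmod M$.

*Proof* – See Appendix D. ∎

Let $a=\max_iG_{ii}$, so that $\mathcal C\subset[0,Ma)^g$. The real and imaginary parts of the QAM symbols are encoded separately into $\mathbf x^{(I)},\mathbf x^{(Q)}\in\mathcal C$, and we send

$$\mathbf z=\tau\big(\mathbf x^{(I)}+\mathrm j\,\mathbf x^{(Q)}\big)+\mathbf z^0,\qquad\tau=\frac{\sqrt{2P_T/g}}{Ma},\qquad\mathbf z^0=-\frac{\tau Ma}{2}(1+\mathrm j)\mathbf 1 .$$

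Every codeword satisfies $\|\mathbf z\|^2\le P_T$. As in [1], the code is described by a fixed real generator matrix, a finite signal set and a displacement vector.

For example, let $g=2$ and $\phi=(1+\sqrt5)/2$. We may take

$$\mathbf G=\begin{bmatrix}\phi&1-\phi\\1-\phi&\phi\end{bmatrix},\qquad W=\big([0,1)\times[0,\phi)\big)\cup\big([0,\phi)\times[0,1)\big). \tag{6}$$

This L-shaped region gives the codes their name. For $M=2$ the codewords are $(0,0)$, $(1,1)$, $(\phi^2,\phi^{-2})$ and $(\phi^{-2},\phi^2)$.

### C. ML Decoding

Let $\tilde{\mathbf y}$ be the real or the imaginary part of $(\mathbf y-\mathbf{\Lambda z}^0)/\tau$. For each part we must minimize

$$\sum_{i=1}^gf_i(x_i),\qquad f_i(x)=(\tilde y_i-\lambda_ix)^2, \tag{7}$$

over $\mathbf x\in\mathcal C$. It suffices to do so over $\mathcal L\cap B$ for each of the $g!$ boxes $B=MB_\pi$.

Write $B=\prod_i[p_i,q_i)$. If $B$ has size at most $2\beta$, we simply list its lattice points. Otherwise, let $x_i^*$ minimize $f_i$ on $[p_i,q_i]$, let $\sigma_i=|f_i'(x_i^*)|$, and define

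$$\ell_i(t)=\min\left\{q_i-p_i,\ \frac t{\sigma_i},\ \frac{\sqrt t}{\lambda_i}\right\},\qquad t>0,$$

omitting terms whose denominator is zero.

**Lemma 3:** If $B$ has size greater than $2\beta$, then a $t>0$ with $\prod_i\ell_i(t)=(2\beta)^g$ can be found in $O(g^2)$ operations. The set $\mathcal L\cap B$ is nonempty, and every minimizer of (7) over it lies in

$$B'=\prod_i\big[x_i^*-g\ell_i(t),\ x_i^*+g\ell_i(t)\big].$$

The box $B'$ has size $4g\beta$.

*Proof* – See Appendix E. ∎

The size of $B'$ does not depend on $M$, $\mathbf\Lambda$ or $\tilde{\mathbf y}$, even when $\tilde{\mathbf y}$ is far outside the constellation. The decoder has two stages. Let $k$ attain the maximum in (2), and set

$$\varepsilon=\tfrac14\,a^{1-g}\mu^{-g},\qquad\Delta=\varepsilon DM .$$

*Stage 1:* List the lattice points in the box

$$B_0=\{\mathbf x:\ |\tilde y_i-\lambda_ix_i|\le\Delta\text{ for }i\le k,\quad0\le x_i\le Ma\text{ for }i>k\}.$$

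If one of them lies in $MW$ and satisfies $\|\tilde{\mathbf y}-\mathbf{\Lambda x}\|\le\Delta$, output it and stop.

*Stage 2:* For each $B=MB_\pi$, list the lattice points in $B\cap B'$, or in $B$ if its size is at most $2\beta$. Output a listed point with the smallest metric (7).

## V. Complexity

### A. Encoding Complexity

An L-Code needs one multiplication by $\mathbf G$ and at most $g$ column additions per real component. The total cost is therefore dominated by the $O(n_tn_r)$ cost of applying $\mathbf V^\dagger$, as it is for X- and Y-Codes.

### B. Decoding Complexity

By Lemmas 1 and 3, we may take

$$J_g=O\big(g!\,g^2(1+4g\mu\beta)^g\big). \tag{8}$$

For the matrices of Appendix C and $g\ge2$, this is $2^{O(g^3\log g)}$. We have not optimized the constants.

For $g=n$ in Rayleigh fading, the average cost is at most $O(n^2)+J_n\gamma^{-d^*(r)+o(1)}$, by Theorem 1 and Appendix B. For every $r<n$ the second term vanishes at high SNR, leaving the order of the receive filter $\mathbf U^\dagger$.

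For a fixed group size $g$ dividing $n$, the worst-case cost after this filter is $(n/g)J_g$. This is linear in $n$ and independent of $M$, as for Y-Codes. By Theorem 3, the price is a loss of at most $n/g-1$ in multiplexing gain.

## VI. Conclusion

Pairing cannot improve on the diversity of X- and Y-Codes. L-Codes reach full diversity and the optimal DMT, while remaining fixed and keeping an exact ML decoder whose operation count is independent of the constellation size.

Our constants are large, and we make no claim about gains at moderate SNR. We also have not determined whether a fixed DMT-optimal code can have a worst-case ML cost that is both independent of $M$ and polynomial in $n_r$. By Theorem 3, such a code cannot come from splitting the subchannels into independent groups.

## Appendix A

### Proof of Theorem 1

*Lower bound.* Let $N=M^{2g}\ge4$, and take any code with $N$ codewords and average energy at most $P_T$. At least $N/2$ codewords have energy at most $2P_T$, so their real coordinates lie in $[-\sqrt{2P_T},\sqrt{2P_T}]$. For both real coordinates of subchannel $i$, divide this interval into

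$$N_i=\max\big(1,\lfloor\lambda_i/(2D)\rfloor\big)$$

equal parts.

If $\lambda_1<2D$, then $\prod_iN_i=1\le M^g/2$. Otherwise $N_1\le\lambda_1/(2D)$, and (2) again gives $\prod_iN_i\le M^g/2$. So there are at most $N/4$ cells. Pairing codewords within cells leaves at most one unpaired per cell, and hence at least $N/4$ codewords are paired.

Since $\lambda_i/N_i\le4D$, paired codewords have squared received distance at most

$$2g\big(8D\sqrt{2P_T}\big)^2=256gP_TD^2 .$$

For any decoder, their two conditional error probabilities therefore average at least $Q(D\sqrt{128g\gamma})$. The inequality $(x+t)^2/2\le x^2+t^2$ gives $Q(x)\ge e^{-x^2}/(2\sqrt2)$. Thus

$$P^{opt}\ge\tfrac14Q\big(D\sqrt{128g\gamma}\big)\ge\tfrac1{12}e^{-128g\gamma D^2}.$$

*Minimum distance.* Let $\mathbf e$ be the difference of two distinct points of $\mathcal C$, and let $\eta=\max_i\lambda_i|e_i|$. We have $\lambda_1\cdots\lambda_k=D^kM^g$ and $|e_i|\le Ma$. By Lemma 1(b),

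$$1\le\prod_i|e_i|\le\frac{\eta^k(Ma)^{g-k}}{D^kM^g}=\Big(\frac{\eta}{DM}\Big)^ka^{g-k}.$$

As $a,\mu\ge1$, it follows that $\eta\ge DMa^{1-g}\ge4\Delta$. Any output of Stage 1 is therefore the unique ML decision.

*Cost.* The volume of $B_0$ is

$$\frac{(2\Delta)^k(Ma)^{g-k}}{D^kM^g}=(2\varepsilon)^ka^{g-k}\le\tfrac12\mu^{-g}.$$

Its size is thus below $1/\mu$. By Lemmas 1(d) and 2, Stage 1 tests at most one point and costs $O(g^2)$ operations. By Lemma 3, Stage 2 returns an ML decision within the bound (8). The encoding cost follows from Lemma 2.

*Upper bound.* If $\|\mathbf w\|\le\tau\Delta$, then for both real components the transmitted point lies in $B_0$ and is accepted by Stage 1. So an error, or a call to Stage 2, requires

$$\frac{\|\mathbf w\|^2}{N_0}>s\triangleq\frac{2\varepsilon^2\gamma D^2}{ga^2}.$$

The left side is a sum of $g$ independent unit exponential variables. By the Chernoff bound, this event has probability at most

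$$\min(1,2^ge^{-s/2})\le2e^{-s/(2g)} .$$

This proves the remaining claims with $c_g=\varepsilon^2/(ga)^2$. ∎

## Appendix B

### Proofs of Theorems 2 and 3

*Proof of Theorem 2.* By (3), it suffices to show that $\mathbb E[e^{-c\gamma D^2}]\doteq\gamma^{-d_S(r)}$ for every $c>0$. Here we use the original subchannel labels, and we set $d_S(r)=0$ for $r>g$. Put $\xi_i=\lambda_i^2$ and $\omega_i=\delta_i-\delta_{i+1}=n_t+n+1-2i$. By (2),

$$D^2\le t\iff\prod_{i\in S}\max(1,\xi_i/t)\le M^{2g}. \tag{9}$$

The ordered $\xi_i$ have the Wishart density [5], proportional to

$$\prod_i\xi_i^{n_t-n}e^{-\xi_i}\prod_{i<j}(\xi_i-\xi_j)^2 .$$

This is at most $\prod_i\xi_i^{\omega_i-1}e^{-\xi_i}$. It is at least a constant multiple of the same expression when $\xi_{i+1}\le\xi_i/2$ for all $i$. Hence, for $\gamma\ge1$ and $0\le\alpha_1\le\dots\le\alpha_n\le1$,

$$C^{-1}\gamma^{-\sum\omega_i\alpha_i}\le\Pr(\xi_i\le\gamma^{-\alpha_i}\ \forall i)\le\Pr(\xi_i\le\gamma^{-\alpha_i}\text{ whenever }\alpha_i>0)\le C\gamma^{-\sum\omega_i\alpha_i}, \tag{10}$$

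where $C$ depends only on $n_t,n_r$. For the first inequality, integrate over $4^{-i}\le\gamma^{\alpha_i}\xi_i\le2\cdot4^{-i}$.

We claim that, over such vectors $\boldsymbol\alpha$,

$$\min\Big\{\sum_i\omega_i\alpha_i:\ \sum_{i\in S}(1-\alpha_i)\le r\Big\}=d_S(r). \tag{11}$$

Set $\alpha_0=0$, $\alpha_{n+1}=1$ and $\nu_j=\alpha_j-\alpha_{j-1}$. The $\nu_j$ form an arbitrary probability vector, and

$$\sum_i\omega_i\alpha_i=\sum_j\nu_j\delta_j,\qquad\sum_{i\in S}(1-\alpha_i)=\sum_j\nu_j\,|\{i\in S:i<j\}| .$$

Among the $j$ with $|\{i\in S:i<j\}|=s-1$, the smallest $\delta_j$ occurs at $j=i_s$, where $i_{g+1}=n+1$. So we are minimizing over convex combinations of the points (5), which proves (11).

Fix $\epsilon>0$. For the lower bound, let $\boldsymbol\alpha$ attain (11) at $r'=\max(0,r-\epsilon)$. For large $\gamma$, the first event in (10) implies $\gamma D^2\le1$, by (9). Therefore

$$\mathbb E[e^{-c\gamma D^2}]\ge e^{-c}C^{-1}\gamma^{-d_S(r')} .$$

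For the upper bound, we use

$$\mathbb E[e^{-c\gamma D^2}]\le e^{-c\gamma^\epsilon}+\Pr(D^2\le\gamma^{\epsilon-1}).$$

On the event $D^2\le\gamma^{\epsilon-1}$, clip $-\log\xi_i/\log\gamma$ to $[0,1]$ and round it down to a multiple $\alpha_i$ of $\epsilon$. Then $\xi_i\le\gamma^{-\alpha_i}$ whenever $\alpha_i>0$, and

$$\gamma^{1-\alpha_i}\le\gamma^{2\epsilon}\max(1,\gamma^{1-\epsilon}\xi_i).$$

For large $\gamma$, (9) now gives $\sum_{i\in S}(1-\alpha_i)\le r+(2g+1)\epsilon$. Only finitely many $\boldsymbol\alpha$ can occur, so (10) and (11) bound the probability by a constant times $\gamma^{-d_S(r+(2g+1)\epsilon)}$. Letting $\epsilon\to0$ proves the claimed exponent.

For $S=\{1,\dots,n\}$ we have $d_S=d^*$. In this case $D\ge\lambda_1/M^n$, and the density bound gives $\Pr(\xi_1\le t)\le Ct^{n_tn_r}$. For fixed $M$, (3) therefore yields a WEP of $O(\gamma^{-n_tn_r})$. ∎

*Proof of Theorem 3.* 1) The function $t\mapsto d^*(mt+m-1)$ is convex. It equals $\delta_{sm}\le\delta_{k+(s-1)m}$ at $t=s-1$, and it vanishes at $t=g$. So it lies below $d_S$ for each of the stated groups.

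2) Let $r=jm$. Some group $S$ contains at most $j$ of the first $(j+1)m-1$ subchannels. For this group $i_{j+1}\ge(j+1)m$, and thus $d_S(j)\le\delta_{(j+1)m}=d^*(r+m-1)$.

3) The numbers $e_S=|S|-r_S$ sum to $n-r<1$. If some $e_S\le0$, the diversity is zero. Otherwise the group containing subchannel $n$ has $0<e_S<n-r$. The last two points of (5) then give

$$d_S(r_S)\le e_S\delta_n<(n-r)\delta_n=d^*(r).$$ ∎

## Appendix C

### Proof of Lemma 1

For $g=1$, take $\mathbf G=1$, $\beta=2$ and $\mu=1$. For $g\ge2$, consider the polynomial, of the type used in [11],

$$\Phi(X)=\prod_{l=1}^g(X-4l)-1 .$$

It changes sign on each interval $(4i-1,4i+1)$, so it has a root $\theta_i$ there. It is also irreducible. Indeed, suppose $\Phi=\Phi_1\Phi_2$ with monic integer factors of smaller degree. Then $\Phi_1(4l)\Phi_2(4l)=-1$, so $\Phi_1+\Phi_2$ vanishes at $g$ points. This forces $\Phi_1=-\Phi_2$, which is impossible.

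Let $\mathbf F=(\theta_i^{j-1})_{i,j}$ and $\mathcal L_0=\mathbf F\mathbb Z^g$. The coordinate product of a nonzero point of $\mathcal L_0$ is the norm of a nonzero algebraic integer, so its absolute value is at least $1$. Let $b$ and $b'$ be the largest absolute row sums of $\mathbf F$ and $\mathbf F^{-1}$. Both are at least $1$, because the first column of $\mathbf F$ is $\mathbf 1$. By rounding, every point of $\mathbb R^g$ is within $b/2$ of $\mathcal L_0$ in the maximum norm.

*The matrix $\mathbf G$.* For column $j$, choose a point of $\mathcal L_0$ within $b/2$ of the vector whose $j$-th entry is $2gb$ and whose other entries are $-b/2$. The off-diagonal entries of $\mathbf G$ lie in $[-b,0]$, and its diagonal entries are at least $2gb-b/2$. This proves (a) and invertibility. Property (b) holds because $\mathcal L\subset\mathcal L_0$. If $h$ is the index of $\mathcal L$ in $\mathcal L_0$, then $h\mathcal L_0\subset\mathcal L$.

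*Units.* Since $\prod_l(\theta_i-4l)=1$, each matrix $\mathrm{diag}(\theta_1-4l,\dots,\theta_g-4l)$ maps $\mathcal L_0$ onto itself. Let $\Theta_{il}=\log|\theta_i-4l|$. The rows and columns of $\mathbf\Theta$ sum to zero, and its off-diagonal entries lie in $(0,\log4g)$. Its leading block of order $g-1$ is therefore strictly diagonally dominant. So its first $g-1$ columns form a basis of the hyperplane of vectors with sum zero.

Take a box with center $\mathbf o$, sides $L_i$ and size $T$. The vector $(\log(L_i/T))_i$ lies in that hyperplane. Expand it in the first $g-1$ columns of $2\mathbf\Theta$, round the coefficients to integers $k_l$, and put

$$E_i=\exp\Big(2\sum_{l<g}k_l\Theta_{il}\Big),\qquad\mathbf E=\mathrm{diag}(E_1,\dots,E_g).$$

This takes $O(g^2)$ operations, and $\mathbf E\mathcal L_0=\mathcal L_0$. The rounding error in coordinate $i$ is at most $\sum_l|\Theta_{il}|\le2g\log4g$. With $\rho=(4g)^{2g}$, the image of the box under $\mathbf E^{-1}$ thus has all its sides in $[T/\rho,\rho T]$.

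*Proof of (c).* Set $\beta=2\rho hb$. If $T\ge\beta$, the image box has sides at least $2hb$. Its interior contains a point $\mathbf v\in h\mathcal L_0$. Then $\mathbf{Ev}\in h\mathcal L_0\subset\mathcal L$ lies in the interior of the original box.

*Proof of (d).* Set $\mu=\rho b'$. Every point of $\mathcal L_0$ in the box has the form $\mathbf{EFk}$ with $\mathbf k\in\mathbb Z^g$ and

$$\|\mathbf k-\mathbf F^{-1}\mathbf E^{-1}\mathbf o\|_\infty\le\mu T/2 .$$

There are at most $\lfloor1+\mu T\rfloor^g$ such $\mathbf k$. For each one, test whether $\mathbf{EFk}$ lies in the box and whether $\mathbf G^{-1}\mathbf{EFk}$ is integral. ∎

To estimate the constants, note that the roots lie in $(3,4g+1)$ and are more than $2$ apart. Lagrange interpolation gives $b,b'\le g(4g+2)^{g-1}$, and Hadamard's inequality gives $h\le(3gb)^g$. Hence $\log(\mu\beta)=O(g^2\log g)$, as used in Section V.

For the example (6), the same proof applies with $\mathbf F=\mathbf G$, $h=1$ and $\rho=\phi$, using the unit $\phi^2$ of $\mathbb Z[\phi]$.

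## Appendix D

### Proof of Lemma 2

We adapt the standard chip-firing argument [14], [15] to real vectors. Lemma 1(a) implies that

$$d_i=\max_jd_j\ge0\quad\Longrightarrow\quad(\mathbf{Gd})_i\ge d_i(\mathbf{G1})_i\ge d_i/2 . \tag{12}$$

For $\mathbf x\in\mathbb R^g$, let $Z(\mathbf x)=\{\mathbf k\in\mathbb Z^g:\mathbf{Gk}\le\mathbf x\}$. This set contains $-t\mathbf 1$ for large integers $t$, and it is bounded above by (12). It is closed under componentwise maximum, because the off-diagonal entries of $\mathbf G$ are nonpositive. It therefore has a greatest element $\mathbf k(\mathbf x)$. Since $\mathbf k(\mathbf x+\mathbf{Gk}')=\mathbf k(\mathbf x)+\mathbf k'$, the set

$$W'=\{\mathbf x:\mathbf k(\mathbf x)=\mathbf 0\}$$

meets every coset of $\mathcal L$ exactly once.

*The region.* Suppose $\mathbf x\ge\mathbf 0$ and $Z(\mathbf x)$ contains a nonzero $\mathbf k\ge\mathbf 0$. Let $S$ be the set of coordinates where $\mathbf k$ is largest. For $i\in S$, applying (12) to $\mathbf k-\mathbf 1_S$ gives $(\mathbf{G1}_S)_i\le(\mathbf{Gk})_i\le x_i$. For $i\notin S$, we have $(\mathbf{G1}_S)_i\le0\le x_i$. So $\mathbf 1_S\in Z(\mathbf x)$. It follows that $\mathbf x\in W'$ if and only if $\mathbf x\ge\mathbf 0$ and

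$$\text{every nonempty }S\text{ contains an }i\text{ with }x_i<\sum_{j\in S}G_{ij}. \tag{13}$$

If $\mathbf x\in W'$, start from $S=\{1,\dots,g\}$ and repeatedly delete any such $i$. The order of deletion is a permutation $\pi$ with $\mathbf x\in B_\pi$.

Conversely, let $\mathbf x\in B_\pi$, and let $i=\pi(s)$ be the first element of a nonempty set $S$ in the order $\pi$. Then

$$x_i<\sum_{t\ge s}G_{i\pi(t)}\le\sum_{j\in S}G_{ij},$$

so (13) holds. Hence $W'=W$. The deletion procedure, with row sums updated at each step, tests membership in $O(g^2)$ operations.

*The encoder.* Let $\mathbf k^*=\mathbf k(\mathbf{Gu}/M)$. Since $\mathbf G(\mathbf k^*-\mathbf u/M)\le\mathbf 0$, (12) gives $\mathbf k^*\le\mathbf u/M$, and therefore $\mathbf k^*\le\mathbf 0$. Lemma 1(a) gives $\mathbf G(\mathbf u/M+\mathbf 1)\ge\mathbf 0$, so $\mathbf k^*\ge-\mathbf 1$.

The encoder holds the vector $\mathbf G(\mathbf u-M\mathbf k)$. It starts from $\mathbf k=\mathbf 0$, and each step lowers one $k_i$ by $1$. If $\mathbf k\ge\mathbf k^*$ and $k_i=k_i^*$, then

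$$(\mathbf{Gk})_i\le(\mathbf{Gk}^*)_i\le(\mathbf{Gu})_i/M,$$

so coordinate $i$ is not negative. Thus $\mathbf k\ge\mathbf k^*$ throughout, and there are at most $g$ steps.

At termination $\mathbf k\in Z(\mathbf{Gu}/M)$, which forces $\mathbf k=\mathbf k^*$. The output is the unique point of $MW$ in $\mathbf{Gu}+M\mathcal L$. The vectors $\mathbf{Gu}$ represent each coset of $M\mathcal L$ in $\mathcal L$ once, so the encoder is a bijection with the stated inverse. ∎

## Appendix E

### Proof of Lemma 3

The function $\sum_i\log\ell_i(t)$ is continuous, nondecreasing and piecewise linear in $\log t$, with at most $3g$ breakpoints. It tends to $-\infty$ as $t\to0$, because $\lambda_1>0$. For large $t$ it equals $\log\mathrm{vol}(B)>g\log(2\beta)$. Evaluating it at the breakpoints and solving one linear equation gives the required $t$ in $O(g^2)$ operations. Write $\ell_i=\ell_i(t)$.

Since $x_i^*$ minimizes the quadratic $f_i$ on $[p_i,q_i]$, every $x$ in this interval satisfies

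$$f_i(x)-f_i(x_i^*)=\sigma_i|x-x_i^*|+\lambda_i^2(x-x_i^*)^2 . \tag{14}$$

As $\ell_i\le q_i-p_i$, there is an interval $I_i\subset[p_i,q_i]$ of length $\ell_i/2$ with an endpoint at $x_i^*$. On $I_i$, the right side of (14) is at most $t/2+t/4\le t$.

The box $\prod_iI_i$ has size $\beta$. By Lemma 1(c), its interior contains a lattice point. This point lies in $B$, and its metric is at most $\sum_if_i(x_i^*)+gt$.

A minimizer $\mathbf x$ over $\mathcal L\cap B$ obeys the same bound. The differences (14) are all nonnegative, so each is at most $gt$. Therefore

$$|x_i-x_i^*|\le\min\left\{q_i-p_i,\ \frac{gt}{\sigma_i},\ \frac{\sqrt{gt}}{\lambda_i}\right\}\le g\ell_i ,$$

and $\mathbf x\in B'$. The sides of $B'$ are $2g\ell_i$, so its size is $4g\beta$. ∎
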